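\documentclass[10pt,a4paper,oneside]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\title{Disjoint mixing systems with isomorphic self-joinings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
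Two measure preserving systems are disjoint if their only joining is the product. We construct two disjoint systems of entropy zero, both mixing of all orders, each of which is a factor of a two-fold self-joining of the other. This settles the weakly mixing, zero entropy case of a question of de la Rue, and confirms a conjecture of Kousek.

The construction rests on a one-time pad of entropy zero. We also use it to show that every rank one transformation, and every ergodic interval exchange, is a factor of a self-joining of a mixing zero entropy system that is disjoint from it.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ and $Y$ be \emph{systems}, that is, standard probability spaces equipped with invertible measure preserving transformations. A \emph{joining} of $X$ and $Y$ is an invariant measure on $X\times Y$ with the given marginals. The two systems are \emph{disjoint}, written $X\perp Y$, if the product measure is their only joining. A \emph{self-joining} of $X$ is a joining of finitely or countably many copies of $X$, viewed as a system in its own right. We write $\cF_X(Y)$ for the largest factor of $Y$ which is also a factor of a self-joining of $X$. The fundamental lemma of non-disjointness says that
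\begin{equation}\label{eq:fundamental}
X\not\perp Y\qquad\Longrightarrow\qquad \cF_X(Y)\text{ and }\cF_Y(X)\text{ are both non-trivial.}
\end{equation}

De la Rue asked whether the converse can fail \cite[Question 3.10]{dlR}. Kousek recently showed that it can, by means of finite rotation factors, and conjectured that it also fails for weakly mixing systems of entropy zero \cite[Theorem 1.4 and Question 1.7]{Kousek}. Our aim is to prove this conjecture in a strong form. We construct non-trivial systems $X$ and $Y$, of entropy zero and mixing of all orders, such that
\[
X\perp Y,\qquad \cF_X(Y)=Y,\qquad \cF_Y(X)=X.
\]
In fact, the product $X\times Y$ is isomorphic both to a two-fold self-joining of $X$ and to a two-fold self-joining of $Y$ (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}).

\subsection{Disjointness and common factors -- a brief history}
Disjointness was introduced by Furstenberg \cite{Furstenberg}, who asked whether it is equivalent to the absence of common factors. Rudolph showed that it is not \cite{Rudolph}. The substitute \eqref{eq:fundamental} appears in \cite{GTW,LPT}, and the factors $\cF_X(Y)$ were studied in \cite{LRdlR}. That disjointness need not pass to self-joinings is known from the theory of multipliers \cite{LP}; see \cite{FMZ} for recent work on that subject.

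The closest earlier work is that of Kousek \cite{Kousek}. He realises systems with discrete spectrum as factors of self-joinings of weakly mixing zero entropy systems. His counterexample to the converse of \eqref{eq:fundamental} consists of two products, each of a weakly mixing system with a finite rotation. For pairs of weakly mixing systems of entropy zero, he also leaves open the one-sided versions of the problem \cite[Questions 1.6 and 3.9--3.12]{Kousek}. Positive answers to these follow from Corollary~\ref{cor:main}.

\subsection{Absorption and one-time pads}
Let $K$ be a compact abelian group, and let $c:Y\to K$ be any measurable map. Haar measure absorbs translations, so
\[
(k,y)\longmapsto (k+c(y),y)
\]
preserves the product measure on $K\times Y$. This change of variables underlies Fell's absorption principle \cite{Fell}. It is also the one-time pad \cite{Shannon}: each of $k$ and $k+c(y)$ is independent of $y$, and together they determine $c(y)$.

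Let $\F$ be the field with two elements. Taking $K=\F^\Z$, we see that every stationary binary process is a factor of a self-joining of a Bernoulli shift. We want to do the same in entropy zero. We cannot simply pass to a subgroup, as every proper closed shift-invariant subgroup of $\F^\Z$ is finite. We shall instead use a measurable family of groups, indexed by a stationary process of markers.

\subsection{The construction from the point of view of coding}
Assume that the long names of $Y$ lie close, in Hamming distance, to a linear code of small rate. We cut $\Z$ into long intervals at random marker times, and we fill each interval with a random codeword. The resulting process has small entropy, and it approximately absorbs the names of $Y$.

Most of the remaining entropy sits in the seeds which select the codewords. The seed of the codeword nearest to the name of $y$ is a function on $Y$, so the same procedure can be applied to the seeds, at a much larger scale, and so on. The codes are linear, so a translation at one level induces translations at all the lower levels. In the limit, the entropy is zero and the absorption is exact. The markers of each level are read off from the next level, and each code is enlarged so that many of its coordinates are independent. This makes the limit mixing, and disjoint from $Y$.

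Linearity is used in the same way in homomorphic secret sharing \cite{Benaloh}. Hierarchies of linear relations along a block structure also occur in \cite{dlR3dot}.

To obtain a symmetric statement, we need to feed the output of the construction back into it. For that purpose we isolate a class of systems, described by shift-invariant codes of very small dimension, which the construction preserves.

\subsection{Peculiarities and limits of our examples}
The systems $X$ and $Y$ above are disjoint, and yet the factors of self-joinings of $X$ are exactly the factors of self-joinings of $Y$. No condition which depends only on these two classes of systems can therefore characterise disjointness, even for mixing systems of entropy zero. More is true: Theorem~\ref{thm:main} provides a single system which is a two-fold self-joining of each one of infinitely many pairwise disjoint systems.

Our self-joinings are not product measures, because the two copies share their markers. We therefore do not settle whether $X\perp Y_1$ and $X\perp Y_2$ imply $X\perp Y_1\times Y_2$ for weakly mixing systems \cite[Question 1.1]{Kousek}, nor the related problem of del Junco and Rudolph on pairwise independent joinings \cite{dJR}. We also do not know whether every zero entropy system admits a pad of entropy zero.

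\subsection{Outline}
Section~\ref{sec:pads} defines pads, and the two classes of systems that we work with. Section~\ref{sec:codes} collects three lemmas about binary codes. In Section~\ref{sec:construction} we build the pads and prove the main theorem. Section~\ref{sec:application} applies the construction to systems of rank one and to systems of low complexity.

\section{Pads}\label{sec:pads}

We denote the measure of a system $Y$ by $\mu_Y$, and we use the letter $T$ for the transformation of every system. Identities between measurable maps hold almost everywhere. Intervals are intervals of integers, and logarithms are in base $2$.

\subsection{Definition of pads}

\begin{definition}\label{def:pad}
A \emph{pad} for a system $Y$ is a system $S$ together with a measurable map $\phi:S\times Y\to S$ such that:
\begin{itemize}[leftmargin=8mm]
\item (\emph{equivariance}) $\phi(Ts,Ty)=T\phi(s,y)$.
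\item (\emph{absorption}) The map $(s,y)\mapsto(\phi(s,y),y)$ preserves $\mu_S\otimes\mu_Y$.
\item (\emph{involutivity}) $\phi(\phi(s,y),y)=s$.
\item (\emph{recovery}) $y$ is a measurable function of the pair $(s,\phi(s,y))$.
\end{itemize}
\end{definition}

Given a pad, the map
\begin{equation}\label{eq:selfjoining}
S\times Y\to S\times S,\qquad (s,y)\mapsto (s,\phi(s,y))
\end{equation}
is equivariant, has a measurable left inverse, and sends $\mu_S\otimes\mu_Y$ to a measure whose two marginals are $\mu_S$. It thus identifies $S\times Y$ with a two-fold self-joining of $S$.

\begin{remark}
The idea of looking for an equivariant family of automorphisms $\phi(-,y)$ from which $y$ can be recovered is put forward in \cite[\S2.3]{Kousek}.
\end{remark}

\subsection{Linear systems and cyclic systems}

\begin{notation}
Let $E$ be a finite dimensional vector space over $\F$. For $a,b\in E^L$, let $\dist(a,b)$ be the proportion of $j\in[0,L)$ with $a_j\ne b_j$. Given a measurable map $f:Y\to E$, the \emph{$L$-name} of $y$ is the word $(f(T^jy))_{0\le j<L}$. For a subspace $V\subset E^L$, we set
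\[
\err_L(f,V):=\int_Y \dist\big((f(T^jy))_{0\le j<L},\,V\big)\,d\mu_Y(y).
\]
If $V$ is a subspace of $E^\Z$, this notation refers to its restriction to $[0,L)$.
\end{notation}

By the invariance of $\mu_Y$, we have
\begin{equation}\label{eq:lipschitz}
|\err_L(f,V)-\err_L(g,V)|\le\mu_Y(f\ne g).
\end{equation}

\begin{definition}\label{def:linear}
A system $Y$ is \emph{linear} if, for every $f:Y\to E$ as above and every $\varepsilon>0$, there are arbitrarily large $L$ and subspaces $V\subset E^L$ with
\[
\dim V\le\varepsilon L\qquad\text{and}\qquad \err_L(f,V)\le\varepsilon.
\]
\end{definition}

Any linear system will be given a pad. The following stronger property is the one that can be iterated. By a \emph{cyclic code} we mean a finite dimensional shift-invariant subspace of $\F^\Z$.

\begin{definition}\label{def:cyclic}
Let $\cN\subset\N$ be infinite. A system $Y$ is \emph{cyclic along $\cN$} if, for every measurable $f:Y\to\F$, every $\varepsilon>0$, and all sufficiently large $L\in\cN$, there is a cyclic code $W$ with
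\[
\dim W\le L^\varepsilon\qquad\text{and}\qquad \err_L(f,W)\le\varepsilon.
\]
\end{definition}

Let $Y$ be cyclic along $\cN$, and let $f:Y\to E$. Adding up the codes of the coordinates of $f$, we get cyclic codes $W=W(L)$ with
\begin{equation}\label{eq:cyclicvector}
\dim W\le L^{o(1)}\qquad\text{and}\qquad\err_L(f,W\otimes E)\to0
\end{equation}
as $L\to\infty$ in $\cN$. In particular, $Y$ is linear.

For cyclic codes $W$ and $W'$, let $WW'$ be the span of the pointwise products of their elements. This is a cyclic code of dimension at most $\dim W\cdot\dim W'$. We also write $\sqrt{\cN}:=\{\lfloor\sqrt L\rfloor: L\in\cN\}$.

\begin{lemma}\label{lem:permanence}
Let $Y$ and $Y'$ be cyclic along $\cN$. Then
\begin{enumerate}
\item $Y\times Y'$ is cyclic along $\cN$;
\item $Y$ is cyclic along $\sqrt{\cN'}$ for every infinite subset $\cN'\subset\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
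(1) Both $\err_L(f+f',W+W')$ and $\err_L(ff',WW')$ are at most $\err_L(f,W)+\err_L(f',W')$. So the functions $Y\times Y'\to\F$ which satisfy the condition of Definition~\ref{def:cyclic} form a ring. This ring contains the functions of either variable, and it is closed under convergence in measure by \eqref{eq:lipschitz}. It therefore contains all measurable functions.

(2) Let $\ell=\lfloor\sqrt L\rfloor$. At least half of $[0,L)$ can be tiled by intervals of length $\ell$. As $\mu_Y$ and $W$ are invariant, we get $\err_\ell(f,W)\le2\err_L(f,W)$. Moreover, $L^\varepsilon\le\ell^{3\varepsilon}$ for large $L$.
\end{proof}

\section{Binary codes}\label{sec:codes}

\subsection{Codes with many independent coordinates}
A family of $E$-valued random variables is called \emph{$d$-uniform} if any $d$ or fewer of them are independent and uniformly distributed. The first lemma is a version of the Gilbert--Varshamov bound for shortened cyclic codes, which goes back to Kasami \cite{Kasami}.

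\begin{lemma}\label{lem:code}
Let $E=\F^r$ with $r\ge1$, and let $1\le d\le L$. There is a shift-invariant subspace $U\subset E^\Z$ with
\begin{equation}\label{eq:dimU}
\dim U\le rd+d\log(eL/d)+\log(rL)+2
\end{equation}
such that $(u_j)_{0\le j<L}$ is $d$-uniform when $u$ is uniformly distributed in $U$.
\end{lemma}

\begin{proof}
Consider the non-zero polynomials of the form
\[
p(z)=\sum_{0\le i<r}\,\sum_{j\in J}p_{ij}z^{iL+j},\qquad p_{ij}\in\F,
\]
where $J\subset[0,L)$ has $d$ elements. In any extension of $\F$, they have altogether fewer than $R:=rL\,2^{rd}\binom Ld$ roots. Let $D:=\lceil\log R\rceil+1$. The field $\F_{2^D}$ then contains a non-zero element $\alpha$ which is a root of none of them. Let $U$ consist of the sequences
\[
u_j=\big(\Tr(a\alpha^{iL+j})\big)_{0\le i<r}\qquad(j\in\Z),
\]
for $a\in\F_{2^D}$, where $\Tr$ is the trace to $\F$. This space is shift-invariant, and $\dim U\le D$ gives \eqref{eq:dimU}.

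Let $(p_{ij})$ be a linear form on $E^J$ which vanishes on the restriction of $U$. Then $\Tr(a\,p(\alpha))=0$ for all $a$, so $p(\alpha)=0$, and so $p=0$. The restriction map $U\to E^J$ is therefore surjective.
\end{proof}

We will combine this with the usual moment estimate for variables with limited independence (compare \cite{BR}):

\begin{lemma}\label{lem:deviation}
Let $k,w,N$ be positive integers with $w\le N$, and let $I$ be an interval with $|I|\le w$. Let $\xi$ be a $2kw$-uniform family indexed by $[0,N)+I$. For $0\le t<N$, let $X_t$ be a function of $\xi|_{t+I}$ with values in $[-1,1]$ and mean zero. Then, for all $\delta>0$,
\[
\Prob\Big(\Big|\sum_{t}X_t\Big|>\delta N\Big)\le\Big(\frac{4kw}{\delta^2N}\Big)^k.
\]
\end{lemma}

\begin{proof}
A product of $2k$ of the $X_t$ involves at most $2kw$ coordinates of $\xi$. To estimate the $2k$-th moment of $\sum X_t$, we may thus assume that all the coordinates are independent.

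Split the sum according to the residue of $t$ modulo $w$. Each of the $w$ parts has at most $m:=2N/w$ terms, and these terms are independent. A mean zero variable with values in $[-1,1]$ is dominated in the convex order by a random sign. Hence each part has $2k$-th moment at most $(2k-1)!!\,m^k\le(2km)^k$. By Minkowski's inequality,
\[
\Big\|\sum_t X_t\Big\|_{2k}\le w\sqrt{2km}=\sqrt{4kwN},
\]
and Markov's inequality finishes the proof.
\end{proof}

\subsection{The subwords of a word}
The next lemma is only needed in Section~\ref{sec:application}. It expresses the fact, discovered by Dvir and Liu \cite{DL}, that Toeplitz matrices are not rigid in the sense of Valiant. We prove the form that we need by the polynomial method of Croot, Lev and Pach \cite{CLP}, along the lines of \cite{AW,DE}.

\begin{lemma}\label{lem:subwords}
Let $\omega\in\F^{2L}$, and let $(\pi_i)_{0\le i\le L}$ be a probability vector. There is a subspace $V\subset\F^L$ with
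\[
\dim V\le 8L^{39/40}\qquad\text{and}\qquad\sum_i\pi_i\dist\big(\omega|_{[i,i+L)},V\big)\le4L^{-1/800}.
\]
\end{lemma}

The proof is given in \S\ref{sec:proofsubwords}. We first record what the lemma says about systems.

\begin{corollary}\label{cor:subwords}
Let $g:Y\to\F^r$. Assume that there are $M$ words of length $2L$ such that, for all $y$ outside a set of measure $\eta$, the $L$-name of $y$ is a subword of one of them. Then there is a subspace $V\subset(\F^r)^L$ with
\[
\dim V\le8rML^{39/40}\qquad\text{and}\qquad\err_L(g,V)\le\eta+4rL^{-1/800}.
\]
\end{corollary}

\begin{proof}
Assign to each of these names one of the words, and a position at which it occurs in that word. For each word which is used with positive probability, let $\pi$ be the conditional law of the position. Apply Lemma~\ref{lem:subwords} to each of the $r$ coordinates of the word, and add up all the resulting subspaces.
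\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:subwords}}\label{sec:proofsubwords}
Choose $n$ with $2L\le2^n<4L$. Given $i,j\in[0,2^n)$, let $x,y\in\{0,1\}^n$ be their binary digits. Define $\theta=\theta(i,j)\in\{0,1,2\}^n$ by
\[
\theta_a=0\ \text{ if }x_a\ne y_a,\qquad\theta_a=1\ \text{ if }x_a=y_a=0,\qquad\theta_a=2\ \text{ if }x_a=y_a=1.
\]
The integer $i+j$ is a function of $\theta$. Let $\Theta$ be the set of $\theta$ with $\sum_a\theta_a\le4n/5$, and call $(i,j)$ \emph{bad} if $\theta(i,j)\notin\Theta$. For uniformly distributed $(i,j)$, the $\theta_a$ are independent with mean $3/4$. By Hoeffding's inequality, the proportion of bad pairs is at most $e^{-n/800}\le L^{-1/800}$.

Consider the polynomials $q_0=1$, $q_1=1+x+y$ and $q_2=xy$ over $\F$. For $\kappa\in\Theta$, set $q_\kappa:=\prod_aq_{\kappa_a}(x_a,y_a)$. This is a multilinear polynomial of degree at most $4n/5$, whose value only depends on $\theta$. That value is $1$ if $\theta=\kappa$, and it is $0$ unless $\theta_a\ge\kappa_a$ for all $a$. By triangularity, the $q_\kappa$ span all the functions on $\Theta$. So for every $g:\Z\to\F$ there is a multilinear polynomial $Q(x,y)$ of degree at most $4n/5$ which agrees with $g(i+j)$ at all the pairs that are not bad.

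Each monomial of $Q$ has degree at most $2n/5$ in $x$, or degree at most $2n/5$ in $y$. Grouping the monomials by their factor of low degree, we see that the $2^n\times2^n$ matrix of values of $Q$ has rank at most
\[
2\sum_{m\le2n/5}\binom nm\le2\cdot2^ne^{-n/50}\le2\cdot2^{39n/40}\le8L^{39/40}.
\]

Now extend $\omega$ by zeros to length $2^n$, and then periodically to $\Z$. For $b\in[0,2^n)$, apply the above to $g(m)=\omega_{b+m}$, and let $V_b$ be the row space of the matrix of $Q$, restricted to the columns $j<L$. Let $i'\in[0,2^n)$ be congruent to $i-b$ modulo $2^n$. The row with index $i'$ agrees with $\omega|_{[i,i+L)}$ at every $j<L$ for which $(i',j)$ is not bad. If $b$ is uniformly distributed, then so is $i'$. Hence, for each $i$, the average over $b$ of $\dist(\omega|_{[i,i+L)},V_b)$ is at most $(2^n/L)L^{-1/800}\le4L^{-1/800}$. One of the spaces $V_b$ is therefore as required.
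\hfill$\square$

\section{Pads of entropy zero}\label{sec:construction}

Most of this section is devoted to the following result. We first choose the parameters, then define the system, and then check its properties one at a time. The main theorem is deduced in \S\ref{sec:main}.

\begin{theorem}\label{thm:pad}
Every linear system $Y$ admits a non-trivial pad $S$ which is mixing of all orders, has entropy zero, and is disjoint from $Y$.

If $Y$ is cyclic along $\cN$, then $S$ can in addition be taken to be cyclic along $\sqrt{\cN'}$, for some infinite subset $\cN'\subset\cN$.
\end{theorem}

\subsection{The parameters}
Fix a sequence $B_1,B_2,\ldots$ of sets which is dense in the measure algebra of $Y$. We inductively define finite dimensional vector spaces $A_n\subset E_n$, maps $f_n:Y\to A_n$, and positive integers $w_n$. We start with
\[
E_1=\F,\qquad A_1=0,\qquad f_1=0,\qquad w_1=1.
\]

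Given the data at level $n$, set $\varepsilon_n:=2^{-n}/w_n$, and pick an integer $C_n>2$ with
\begin{equation}\label{eq:Cn}
w_ne^{2-C_n}\le\varepsilon_n.
\end{equation}
We then choose a large integer $L_n$ and a subspace $V_n\subset A_n^{L_n}$, subject to conditions given below. Having made that choice, we set
\[
k_n:=\dim V_n+n,\qquad d_n:=2k_nw_n,\qquad w_{n+1}:=2w_nL_n.
\]
Let $N_n$ be the power of $2$ with $L_n/(2C_n)<N_n\le L_n/C_n$. Let $U_n\subset E_n^\Z$ be given by Lemma~\ref{lem:code}, with $d=d_n$ and $L=L_n$. We define
\[
A_{n+1}:=V_n\oplus\F^n,\qquad M_n:=A_{n+1}\oplus U_n,\qquad E_{n+1}:=M_n\oplus\F^{\log N_n}.
\]
Thus $A_{n+1}\subset M_n\subset E_{n+1}$, and $M_n$ has index $N_n$ in $E_{n+1}$. Let $v^n(y)\in V_n$ be a point nearest to the $L_n$-name of $y$ under $f_n$, with ties broken by a fixed order. Finally, we set
\[
f_{n+1}(y):=\big(v^n(y),(1_{B_i}(y))_{i\le n}\big)\in A_{n+1}.
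\]

The conditions on $L_n$ and $V_n$ are
\begin{gather}
\err_{L_n}(f_n,V_n)\le\varepsilon_n/(2C_n),\label{eq:condA}\\
d_n+\sqrt{L_n}+\dim E_{n+1}\le N_n/n.\label{eq:condB}
\end{gather}
They can be met for the following reason. As $Y$ is linear, there is a sequence of pairs $(L,V)$ with $L\to\infty$, $\dim V=o(L)$ and $\err_L(f_n,V)\to0$. The numbers $n$, $w_n$, $C_n$ and $\dim E_n$ do not depend on $L$. Along that sequence, we thus have $d_n=o(L)$, and then $\dim U_n=o(L)$ by \eqref{eq:dimU}. The left hand side of \eqref{eq:condB} is therefore $o(L)$, whereas the right hand side exceeds $L/(2nC_n)$.

If $Y$ is cyclic along $\cN$, we take $L_n\in\cN$, and we let $V_n$ be the restriction of $W\otimes A_n$ to $[0,L_n)$, with $W$ as in \eqref{eq:cyclicvector}. Let $W_n$ be the cyclic code spanned by $W$, by the coordinates of the elements of $U_n$, and by the constant sequence $1$. In this case $d_n$, $\dim U_n$ and $\dim W_n$ are all at most $L^{o(1)}$, so we may further require
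\begin{equation}\label{eq:condC}
(\dim W_n)^{w_n\dim E_n}\le L_n^{1/n}.
\end{equation}

For later use, we note that
\begin{equation}\label{eq:sizes}
w_n\le d_n\le N_n/n,\qquad 2N_n\le L_n,\qquad 2\varepsilon_{n+1}\le\min(\varepsilon_n,1/N_n),
\end{equation}
and that \eqref{eq:condA} gives
\begin{equation}\label{eq:errors}
\frac1{N_n}\sum_{0\le j<L_n}\mu_Y\big\{y:f_n(T^jy)\ne v^n_j(y)\big\}\le\varepsilon_n.
\end{equation}

\subsection{The system}
For $0\le j<L_n$, let $G_n^j:M_n\to E_n$ be the linear map
\[
G_n^j(v,b,u):=v_j+u_j\qquad(v\in V_n,\ b\in\F^n,\ u\in U_n).
\]
It sends $A_{n+1}$ to $A_n$. Given $x\in E_{n+1}^\Z$, we call $t\in\Z$ a \emph{marker} of $x$ if $x(t)\in M_n$. The \emph{age} of $t$ is the least $j\in[0,L_n)$ such that $t-j$ is a marker. It is infinite if there is no such $j$. Define $\Psi_n:E_{n+1}^\Z\to E_n^\Z$ by
\[
\Psi_n(x)(t):=\begin{cases}G_n^j\,x(t-j)&\text{if $t$ has finite age $j$,}\\0&\text{otherwise.}\end{cases}
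\]
This map commutes with the shift, and $\Psi_n(x)(t)$ only depends on $x|_{(t-L_n,t]}$. The underlying space of our system is the inverse limit
\[
S:=\Big\{s=(s_n)_{n\ge1}\in\prod_nE_n^\Z\;:\;s_n=\Psi_n(s_{n+1})\text{ for all }n\Big\},
\]
equipped with the shift $(Ts)_n(t)=s_n(t+1)$.

\begin{lemma}\label{lem:onestep}
Let $x\in E_{n+1}^\Z$ be distributed according to Haar measure.
\begin{enumerate}
\item Conditionally on the set of markers of $x$, the variables $\Psi_n(x)(t)$, for $t$ of finite age, form a $d_n$-uniform family.
\item If $K$ is an interval with $|K|\le2N_n$, then the probability that some $t\in K$ has infinite age is at most $\varepsilon_n/w_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given the set of markers, the values of $x$ at the markers are independent and uniform in $M_n$. Condition further on their components in $A_{n+1}$. Their components in $U_n$ remain independent and uniform. Times which have the same last marker have distinct ages, so the claim follows from the choice of $U_n$.

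(2) All the ages in $K$ are finite as soon as there is a marker among the $L_n-2N_n$ consecutive times which end at $\min K$. This fails with probability $(1-1/N_n)^{L_n-2N_n}\le e^{2-C_n}$. Now use \eqref{eq:Cn}.
\end{proof}

We say that two laws are \emph{$\delta$-close} if their total variation distance is at most $\delta$. The integrals of a $[0,1]$-valued function then differ by at most $\delta$.

\begin{proposition}\label{prop:measure}
There is an invariant probability measure $\mu_S$ on $S$ such that, for every $n$ and every $J\subset\Z$ with $|J|\le w_n$, the law of $s_n|_J$ is $2\varepsilon_n$-close to the uniform law on $E_n^J$.
\end{proposition}

\begin{proof}
Let $\mu^{(m)}$ be the invariant measure on $\prod_nE_n^\Z$ under which $s_m$ is Haar distributed, $s_n=\Psi_n(s_{n+1})$ for $n<m$, and $s_n=0$ for $n>m$. We show by descending induction that $\mu^{(m)}$ has the stated property for all $n\le m$. This is clear for $n=m$.

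Let $n<m$ and $|J|\le w_n$. Then $s_n|_J$ depends on at most $w_nL_n\le w_{n+1}$ coordinates of $s_{n+1}$. Its law is therefore $2\varepsilon_{n+1}$-close to that of $\Psi_n(x)|_J$, with $x$ Haar distributed. By Lemma~\ref{lem:onestep}, and since $w_n\le d_n$, the latter is $\varepsilon_n$-close to uniform. As $2\varepsilon_{n+1}\le\varepsilon_n$, this completes the induction.

Any weak-$*$ accumulation point of the measures $\mu^{(m)}$ is invariant, is supported on $S$, and has the stated property for all $n$.
\end{proof}

We fix such a measure $\mu_S$. The system $S$ is non-trivial, because $s_n(0)$ is nearly uniform in $E_n\ne0$.

\begin{notation}\label{not:local}
A function $F$ on $S$ is \emph{local} if it depends on finitely many of the coordinates $s_n(t)$. In that case there is an integer $\rho$ such that, for all large $n$, we have
\[
F(s)=F_n(s_n|_{I_n}),\qquad I_n:=[-\rho_n,\rho_n],\qquad\rho_n:=\rho+L_1+\dots+L_{n-1},
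\]
where $F_n$ is the function on $E_n^{I_n}$ obtained by composing a fixed expression for $F$ with the maps $\Psi_i$. Since $w_n=2^{n-1}L_1\cdots L_{n-1}$, we have $|I_n|/w_n\to0$.

If $F$ takes values in $[0,1]$, we choose the $F_n$ to do so as well, and we write $\bar F_n$ for the mean of $F_n$ under the uniform law. By Proposition~\ref{prop:measure}, $|\bar F_n-\int F\,d\mu_S|\le2\varepsilon_n$ for large $n$.
\end{notation}

\subsection{Verifications}
We now prove Theorem~\ref{thm:pad}, in the five steps 1)--5) below.

\subsubsection{Dynamical properties}\hfill\smallskip

1) \emph{The system $S$ is mixing of all orders.}
Let $F^1,\ldots,F^r$ be local functions with values in $[0,1]$, and use the same intervals $I_n$ for all of them. Take $n$ large enough that $r|I_n|\le w_n$. If the integers $t_1,\ldots,t_r$ are pairwise at distance at least $|I_n|$, then the intervals $t_i+I_n$ are disjoint, and Proposition~\ref{prop:measure} applies to their union. We get
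\[
\Big|\int\prod_iF^i\circ T^{t_i}\,d\mu_S-\prod_i\int F^i\,d\mu_S\Big|\le2(r+1)\varepsilon_n.
\]
The claim follows, as $\varepsilon_n\to0$ and local functions are dense.\medskip

2) \emph{The system $S$ has entropy zero.}
Let $z(t):=s_{n+1}(t)$ if $t$ is a marker of $s_{n+1}$, and let $z(t):=*$ otherwise. The process $s_n$ is a factor of the process $z$. By Proposition~\ref{prop:measure} and \eqref{eq:sizes}, the probability $p_n$ that $0$ is a marker is at most $1/N_n+2\varepsilon_{n+1}\le2/N_n$. The entropy of $s_n$ is thus at most
\[
H(z(0))\le-p_n\log p_n-(1-p_n)\log(1-p_n)+p_n\dim E_{n+1},
\]
which tends to zero by \eqref{eq:condB}. The factors generated by the $s_n$ increase to $S$, so the entropy of $S$ is the limit of their entropies.\medskip

3) \emph{The system $S$ is disjoint from $Y$.}
Let $\lambda$ be a joining of $S$ and $Y$. Let $F:S\to[0,1]$ be local, let $B$ be one of the sets $B_i$, and fix $\delta>0$. Take $n$ large, so that $|I_n|\le w_n$ and $n\ge4/\delta^2$, and so that $1_B=\beta\circ f_n$ for a coordinate function $\beta:A_n\to\{0,1\}$. For $v\in V_n$, set
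\[
R_v(s):=\frac1{N_n}\sum_{0\le t<N_n}\beta(v_t)\big(F(T^ts)-\bar F_n\big).
\]
Using the invariance of $\lambda$, and then \eqref{eq:errors} to replace $1_B(T^ty)$ by $\beta(v^n_t(y))$, we obtain
\begin{equation}\label{eq:correlation}
\Big|\int\big(F(s)-\bar F_n\big)1_B(y)\,d\lambda\Big|\le\varepsilon_n+\int\max_{v\in V_n}|R_v|\,d\mu_S.
\end{equation}

The functions $R_v$ only depend on $s_n|_K$, where $K:=[0,N_n)+I_n$ has length at most $2N_n$. In turn, $s_n|_K$ depends on at most $2L_n\le w_{n+1}$ coordinates of $s_{n+1}$. Let $\xi$ have the law of $\Psi_n(x)|_K$, where $x$ is Haar distributed and conditioned on all the ages in $K$ being finite. By Proposition~\ref{prop:measure} and Lemma~\ref{lem:onestep}, the law of $s_n|_K$ is $2\varepsilon_n$-close to that of $\xi$, and $\xi$ is $d_n$-uniform.

We apply Lemma~\ref{lem:deviation} to $\xi$, with $k=k_n$, $w=w_n$ and $N=N_n$. For each $v$, it shows that $|R_v|>\delta$ has probability at most
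\[
\Big(\frac{2d_n}{\delta^2N_n}\Big)^{k_n}\le\Big(\frac2{\delta^2n}\Big)^{k_n}\le2^{-k_n}
\]
under the law of $\xi$. The space $V_n$ has $2^{k_n-n}$ elements, and $|R_v|\le1$. The right hand side of \eqref{eq:correlation} is therefore at most $\delta+2^{-n}+3\varepsilon_n$. Letting $n\to\infty$ and then $\delta\to0$, we get
\[
\int F(s)1_B(y)\,d\lambda=\mu_Y(B)\int F\,d\mu_S.
\]
By density, $\lambda$ is the product measure.

\subsubsection{Absorption}\hfill\smallskip

4) \emph{The system $S$ is a pad for $Y$.}
Let $x\in E_{n+1}^\Z$ and $c\in A_{n+1}^\Z$. Since $A_{n+1}\subset M_n$, the sequences $x$ and $x+c$ have the same markers. It follows that
\begin{equation}\label{eq:affine}
\Psi_n(x+c)=\Psi_n(x)+\Lambda_n^x(c),
\end{equation}
where $\Lambda_n^x(c)(t):=G_n^j\,c(t-j)$ if $t$ has finite age $j$ in $x$, and $\Lambda_n^x(c)(t):=0$ otherwise. The map $\Lambda_n^x$ sends $A_{n+1}^\Z$ to $A_n^\Z$, and it only depends on the markers of $x$.

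Write $\mathbf f_m(y):=(f_m(T^ty))_{t\in\Z}$. For $(s,y)\in S\times Y$ and $n\le m$, define $c_n^m\in A_n^\Z$ by
\[
c_m^m:=\mathbf f_m(y),\qquad c_n^m:=\Lambda_n^{s_{n+1}}(c_{n+1}^m)\quad\text{for }n<m.
\]
By \eqref{eq:affine}, we have
\begin{equation}\label{eq:translate}
s_n+c_n^m=\Psi_n\cdots\Psi_{m-1}\big(s_m+\mathbf f_m(y)\big).
\end{equation}

We claim that $c_n^m$ converges as $m\to\infty$. Let $\Prob:=\mu_S\otimes\mu_Y$, and fix $t\in\Z$. The age of $t$ in $s_{m+1}$ is independent of $y$. Its law is $\varepsilon_m$-close to the corresponding law under Haar measure, by Proposition~\ref{prop:measure}. Under the latter, each finite age has probability at most $1/N_m$, and infinite age has probability at most $\varepsilon_m$. If the age is $j$, then $c_m^{m+1}(t)=v^m_j(T^{t-j}y)$. So \eqref{eq:errors} yields
\[
\Prob\big(c_m^{m+1}(t)\ne c_m^m(t)\big)\le3\varepsilon_m.
\]
For $n\le m$, the values $c_n^{m+1}(t)$ and $c_n^m(t)$ are obtained by applying the same map to $c_m^{m+1}$ and to $c_m^m$. That map only reads coordinates in a fixed set of size at most $L_n\cdots L_{m-1}\le w_m$. Hence
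\[
\Prob\big(c_n^{m+1}(t)\ne c_n^m(t)\big)\le3w_m\varepsilon_m=3\cdot2^{-m}.
\]
By the Borel--Cantelli lemma, $c_n^m(t)$ is almost surely constant for large $m$. Call its limit $c_n(t)$. Summing over $m\ge n$, we also get
\begin{equation}\label{eq:recovery}
\Prob\big(c_n(0)\ne f_n(y)\big)\le6\cdot2^{-n}.
\end{equation}

We define
\[
\phi(s,y):=(s_n+c_n)_{n\ge1}.
\]
This is a point of $S$, by \eqref{eq:translate} and the continuity of the $\Psi_n$. Equivariance is clear from the construction. The sequences $c_n$ only depend on $y$ and on the markers of $s$ at all levels, and $\phi(s,y)$ has the same markers as $s$. As we are in characteristic two, involutivity follows. By \eqref{eq:recovery}, we almost surely have $f_n(y)=\phi(s,y)_n(0)-s_n(0)$ for all large $n$. Each $1_{B_i}(y)$ is thus a measurable function of $(s,\phi(s,y))$, which proves recovery.

It remains to check absorption. Let $F:S\to[0,1]$ be local. By \eqref{eq:translate}, we almost surely have
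\[
F(\phi(s,y))=\lim_{m\to\infty}F_m\big((s_m+\mathbf f_m(y))|_{I_m}\big).
\]
The uniform law on $E_m^{I_m}$ is translation invariant. So for each fixed $y$, and for large $m$, the integral over $s$ of the $m$-th term lies within $2\varepsilon_m$ of $\bar F_m$. By dominated convergence, $\int F(\phi(s,y))\,d\mu_S(s)=\int F\,d\mu_S$ for almost every $y$, as required.

\subsubsection{The cyclic case}\hfill\smallskip

5) \emph{If $Y$ is cyclic along $\cN$, then $S$ is cyclic along $\sqrt{\cN'}$, where $\cN':=\{L_n:n\ge1\}$.}
The set $\cN'$ is infinite by \eqref{eq:sizes}. By \eqref{eq:lipschitz}, it is enough to treat a local function $F:S\to\F$. Take $n$ large, and set $\ell_n:=\lfloor\sqrt{L_n}\rfloor$ and $K:=[0,\ell_n)+I_n$. By \eqref{eq:condB}, we have $|K|\le N_n/n$.

Consider the event that $K$ contains no marker of $s_{n+1}$ and that all the ages in $K$ are finite. It depends on at most $w_{n+1}$ coordinates of $s_{n+1}$. By Proposition~\ref{prop:measure} and Lemma~\ref{lem:onestep}, its probability is at least $1-1/n-2\varepsilon_n$. On this event, all the times $t\in K$ have the same last marker $\tau$, and $s_n(t)=v_{t-\tau}+u_{t-\tau}$ for some $v\in V_n$ and $u\in U_n$. As $W_n$ is shift-invariant, $s_n|_K$ is the restriction of an element of $W_n\otimes E_n$.

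The function $F_n$ depends on at most $\Delta:=w_n\dim E_n$ binary variables, so it is a polynomial of degree at most $\Delta$ in them. On the above event, the $\ell_n$-name of $s$ under $F$ is therefore the restriction of an element of the $\Delta$-fold product $W_n\cdots W_n$. (Here we use that $W_n$ contains the constants.) By \eqref{eq:condC}, this cyclic code has dimension at most $L_n^{1/n}\le\ell_n^{3/n}$. The corresponding error is at most $1/n+2\varepsilon_n$.\medskip

This completes the proof of Theorem~\ref{thm:pad}.

\subsection{Disjoint systems that generate each other}\label{sec:main}
Given systems $S_1,S_2,\ldots$ and a set $I$ of positive integers, we write $Z_I:=\prod_{i\in I}S_i$.

\begin{theorem}\label{thm:main}
There are non-trivial systems $S_1,S_2,\ldots$ whose product $Z$ is mixing of all orders and has entropy zero, and such that:
\begin{enumerate}
\item $Z_I\perp Z_J$ whenever $I\cap J=\emptyset$;
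\item $Z$ is isomorphic to a two-fold self-joining of $Z_I$ whenever $I$ is infinite.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P_0$ be the one-point system, which is cyclic along $\N$. Assume that $P_{i-1}=S_1\times\dots\times S_{i-1}$ has been constructed, and that it is cyclic along some infinite set $\cN$. Theorem~\ref{thm:pad} provides a pad $(S_i,\phi_i)$ for $P_{i-1}$ which is disjoint from $P_{i-1}$ and cyclic along $\sqrt{\cN'}$, for some infinite $\cN'\subset\cN$. By Lemma~\ref{lem:permanence}, the system $P_i=P_{i-1}\times S_i$ is cyclic along $\sqrt{\cN'}$, so the induction continues. Each $S_i$ is mixing of all orders and has entropy zero. Both properties pass to countable products.

(1) A joining of $Z_I$ and $Z_J$ is a joining of the systems $S_i$ with $i\in I\cup J$. Suppose that it makes those of index less than $i$ independent. Their product is a factor of $P_{i-1}$, and is therefore disjoint from $S_i$. So $S_i$ is independent of them. By induction, the joining is the product measure.

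(2) For $z\in Z$, write $z_{<i}:=(z_1,\ldots,z_{i-1})$, and define an equivariant map $\Phi:Z\to Z$ by
\[
\Phi(z)_i:=\phi_i(z_i,z_{<i}).
\]
By absorption, $\Phi(z)_i$ has law $\mu_{S_i}$ and is independent of $z_{<i}$. Since $\Phi(z)_{<i}$ is a function of $z_{<i}$, the map $\Phi$ preserves $\mu_Z$. The equivariant map
\[
Z\to Z_I\times Z_I,\qquad z\mapsto\big((z_i)_{i\in I},(\Phi(z)_i)_{i\in I}\big)
\]
thus sends $\mu_Z$ to a self-joining of $Z_I$. By recovery, $z_{<i}$ is a measurable function of $(z_i,\Phi(z)_i)$. As $I$ is infinite, this map has a measurable left inverse, and it is an isomorphism onto that self-joining.
\end{proof}

\begin{corollary}\label{cor:main}
There are non-trivial disjoint systems $X$ and $Y$, mixing of all orders and of entropy zero, such that $X\times Y$ is isomorphic to a two-fold self-joining of $X$ and to a two-fold self-joining of $Y$. In particular, $\cF_X(Y)=Y$ and $\cF_Y(X)=X$.
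\end{corollary}

\begin{proof}
Take $X=Z_I$ and $Y=Z_J$, where $I$ is the set of odd indices and $J$ is the set of even indices.
\end{proof}

\section{An application: rank one and low complexity}\label{sec:application}

The systems of Theorem~\ref{thm:main} were built for the purpose. We close by showing that Theorem~\ref{thm:pad} also applies to many classical systems.

Recall that a non-atomic system $Y$ has \emph{rank one} if, for every finite-valued measurable function $f$ and every $\eta>0$, there are Rokhlin towers of arbitrarily large height and of measure at least $1-\eta$, together with functions $g$ which are constant on each level and satisfy $\mu_Y(f\ne g)\le\eta$ (see \cite{Ferenczi}). Examples include Chacon's transformation and Ornstein's mixing transformations. The \emph{complexity} $p(L)$ of a subshift is its number of words of length $L$.

\begin{theorem}\label{thm:classical}
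Let $Y$ be an ergodic system of one of the following kinds:
\begin{enumerate}
\item a system of rank one;
\item an interval exchange transformation with an invariant measure;
\item a subshift over a finite alphabet with $\liminf_{L\to\infty}p(L)/L^{41/40}=0$, with an invariant measure.
\end{enumerate}
Then $Y$ is linear.
\end{theorem}

\begin{proof}
Fix $f:Y\to\F^r$ and $\eta\in(0,1)$.

In case (1), take a tower of large height $h$ and a function $g:Y\to\F^r$ as above, and let $L:=\lfloor\eta h\rfloor$. Let $\omega$ be the word of length $h$ formed by the values of $g$ on the levels. The lowest $h-L$ levels have measure at least $1-2\eta$, and the $L$-names under $g$ of their points are subwords of $\omega$. These subwords all occur in at most $h/L+1\le2/\eta+1$ words of length $2L$. By Corollary~\ref{cor:subwords} and \eqref{eq:lipschitz}, there are subspaces $V$ with $\dim V=o(L)$ and $\err_L(f,V)\le3\eta+o(1)$ as $h\to\infty$.

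In cases (2) and (3), choose $g$ with $\mu_Y(f\ne g)\le\eta$ which is a step function, respectively a function of finitely many coordinates. Let $p_g(L)$ be the number of $L$-names under $g$ which occur with positive probability. This is a non-decreasing function of $L$. It is $O(L)$ in case (2), and $O(p(L))$ in case (3). In both cases, $p_g(L')=o(L'^{41/40})$ along a sequence of integers $L'\to\infty$. For each of them, pick $L\in[L'/2,L')$ which minimises $\kappa:=p_g(L+1)-p_g(L)$. Then
\[
M:=2\kappa+1+p_g(L)/L=o(L^{1/40}).
\]

As in \cite{Boshernitzan}, consider the directed graph whose vertices are these $L$-names, and whose edges are the $(L+1)$-names, each going from its prefix to its suffix. It is connected, by ergodicity, and each vertex has an incoming and an outgoing edge. We can therefore make all the in-degrees and out-degrees at most one by deleting at most $2\kappa$ edges. What remains has at most $2\kappa+1$ components, each a directed path or a cycle. Cut these into directed paths with at most $L$ vertices each, using at most $M$ paths in total. The vertices of each path are subwords of a single word of length $2L$. By Corollary~\ref{cor:subwords} and \eqref{eq:lipschitz}, there are subspaces $V$ with $\dim V=o(L)$ and $\err_L(f,V)\le\eta+o(1)$.

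As $\eta$ was arbitrary, $Y$ is linear in all three cases.
\end{proof}

\begin{corollary}\label{cor:classical}
Let $Y$ be as in Theorem~\ref{thm:classical}. There is a system $S$, mixing of all orders and of entropy zero, such that $S\perp Y$ and such that $Y$ is a factor of an ergodic two-fold self-joining of $S$.
\end{corollary}

\begin{proof}
Let $S$ be the pad given by Theorem~\ref{thm:pad}. The product $S\times Y$ is ergodic because $S$ is mixing, and it is a two-fold self-joining of $S$ by \eqref{eq:selfjoining}.
\end{proof}

\end{document}
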